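\documentclass[twoside,a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\px}{{p(\cdot)}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tF}{\widetilde F}
\newcommand{\tg}{\widetilde g}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Gradient estimates for the $p(\cdot)$-Laplacian]
{A short proof of the global gradient estimates for the $p(\cdot)$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of the Calder\'on--Zygmund estimates of Diening
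  and Schwarzacher for the system
  \begin{align*}
    -\divergence(\abs{Du}^{\px-2}Du)=-\divergence(\abs{G}^{\px-2}G).
  \end{align*}
  These transfer $L^q$ integrability from $\abs{G}^\px$ to $\abs{Du}^\px$,
  on cubes of every size and on $\Rn$. We put a small power of the
  distance to the boundary into the test function of the comparison
  argument. Then neither Gehring's lemma, nor boundary regularity, nor
  the key estimate for variable exponents is needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
\noindent
Energies with a variable growth exponent $p=p(x)$ appear in models of
electrorheological fluids~\cite{Ruz00} and in image
restoration~\cite{CheLevRao06}. The basic system with such growth is
\begin{align}
  \label{eq:system}
  -\divergence(\abs{Du}^{\px-2}Du)=-\divergence(\abs{G}^{\px-2}G),
\end{align}
where $u$ maps an open subset of $\Rn$ to $\R^N$. Acerbi and
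Mingione~\cite{AceM05} proved that $\abs{Du}^\px$ locally inherits the
$L^q$ integrability of $\abs{G}^\px$ if $p$ is vanishing $\log$-H\"older
continuous. Diening and Schwarzacher~\cite{DieSch14} found estimates that
are uniform in the size of the domain and therefore extend to~$\Rn$. They
allow exponents whose $\log$-H\"older constant is either small or vanishing.

We give a new proof of the main results of~\cite{DieSch14}, see
Subsection~\ref{ssec:main}. One theorem covers both classes of exponents.
It is slightly stronger than the original statements: the required
smallness does not depend on~$u$, and the energy of $u$ enters the
constants only through an explicit factor in front of the decay term.

For constant $p$ such estimates are due to Iwaniec~\cite{Iwa83} and, for
systems, to DiBenedetto and Manfredi~\cite{DiBMan93}. Variable exponent
equations with rough coefficients and boundaries were treated
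in~\cite{ZhaWZK14,ByuOkRyu16}. H\"ast\"o, Lee and Ok~\cite{HasLeeOk25}
proved estimates on small balls for equations with generalized Orlicz
growth under mean oscillation conditions. Higher integrability without
$\log$-H\"older continuity is studied in~\cite{AdaBalDie26}. We do not
pursue these generalizations.

The usual method compares $u$ on a cube with the solution $w$ of a system
with frozen exponent, and tests both systems with $u-w$. For this, each of
$u$ and $w$ must lie in the energy space of the other, with room to spare
for a logarithm. Securing this takes up much of~\cite{DieSch14}. It
involves a Caccioppoli estimate, the key estimate (a Jensen inequality for
variable exponents), a variable exponent Sobolev--Poincar\'e inequality,
Gehring's lemma, and the higher integrability of $w$ up to the
boundary~\cite{KilKos94}. To our knowledge, all earlier proofs rely on a
preliminary gain of integrability for~$Du$.

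We omit this step. We freeze the exponent at its infimum, so that $w$
exists from the start, and test with
\begin{align*}
  d^{\,\theta}\,(u-w),
\end{align*}
where $d$ is the distance to the boundary of the cube and $\theta>0$ is
small. By interior regularity, $Dw$ grows at most like a fixed power of
$1/d$. So the weight compensates for the mismatch of the exponents, and for
the logarithm, once the oscillation of $p$ is much smaller than~$\theta$.
By Hardy's inequality, differentiating the weight costs only an error of
order~$\theta$. The only regularity result we use is the interior Lipschitz
bound for the homogeneous system with constant exponent, which is also used
in~\cite{AceM05,DieSch14}. A second simplification concerns large cubes.
The cubes that matter are either small or far from the origin in comparison
with their size. On them a pointwise bound for the oscillation of $p$
replaces the logarithmic integral estimates of~\cite{DieSch14}.

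Several ingredients are borrowed. Testing with a small power of the
distance, together with Hardy's inequality, is classical in the linear
theory in weighted spaces~\cite{Nec62,Kuf85}; our contribution is its use
for freezing the exponent. Playing the energy bound against the
$\log$-H\"older condition is standard, see~\cite{AceM05}. The decay term,
and its use to exclude cubes of intermediate size, come
from~\cite{DieSch14}. The covering argument is the maximal function free
version~\cite{AceM07} of the method of Caffarelli and
Peral~\cite{CafPer98}. We localize it by a distance weight, as in proofs of
the local Gehring lemma, see~\cite{Iwa98}.

Section~\ref{sec:notation} fixes the notation and states the classical
results that we use. Section~\ref{sec:comparison} contains the comparison
estimate. In Section~\ref{sec:higher} we turn it into an estimate for level
sets and prove the main results.

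\section{Notation and Tools}
\label{sec:notation}
\noindent
We fix numbers $1<p^-\le p^+<\infty$ and consider exponents $p$ with values
in $[p^-,p^+]$. We write $p'=p/(p-1)$ and $r:=(p^-)'$, so that $p'\le r$.
Unless stated otherwise, constants $c$ depend only on $n,N,p^-,p^+$.

Cubes are open and have sides parallel to the axes. A cube $Q$ has side
length $\ell(Q)$, and $kQ$ is the concentric cube of side length
$k\,\ell(Q)$. Mean values are denoted by $\fint$, and
$\osc_Qp:=\sup_Qp-\inf_Qp$. The decay term in our estimates is
\begin{align*}
  h(x):=(e+\abs{x})^{-2n}.
\end{align*}

Let $\delta>0$ and $R\ge1$. We call $p$ \emph{$(\delta,R)$-regular} on an
open set $U$ if there is $\alpha_\infty\in\R$ such that for $x,y\in U$
\begin{alignat}{2}
  \label{eq:loc}
  \Big|\frac1{p(x)}-\frac1{p(y)}\Big|
  &\le\frac{\delta}{\log(e+1/\abs{x-y})}
  &\qquad&\text{if }0<\abs{x-y}\le 1/R,
  \\
  \label{eq:decay}
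  \Big|\frac1{p(x)}-\alpha_\infty\Big|
  &\le\frac{\delta}{\log(e+\abs{x})}
  &&\text{if }\abs{x}\ge R.
\end{alignat}
This covers both hypotheses of~\cite{DieSch14}. The $\log$-H\"older constant
$c_{\log}(p)$ is the least $\delta$ for which the two inequalities hold
without restrictions on $\abs{x-y}$ and~$\abs{x}$. Hence
$c_{\log}(p)\le\delta$ implies that $p$ is $(\delta,1)$-regular. The
definition of the class $\mathcal P^{\log}_{\rm van}(U)$ of vanishing
$\log$-H\"older continuous exponents requires, in particular, that for
every $\delta>0$ the exponent is $(\delta,R)$-regular for some~$R$.

The space $W^{1,\px}(U)$ consists of the weakly differentiable maps $u$ with
$\abs{u}^\px+\abs{Du}^\px\in L^1(U)$. Given $\abs{G}^\px\in L^1(U)$, such a
map is a \emph{solution} of~\eqref{eq:system} on $U$ if
\begin{align*}
  \int_U\big(\abs{Du}^{\px-2}Du-\abs{G}^{\px-2}G\big)\cdot D\varphi\,dx=0
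\end{align*}
for all $\varphi\in W^{1,\px}(U)$ with compact support in~$U$.
Under~\eqref{eq:loc} it is equivalent to ask this only for smooth
$\varphi$, see~\cite[Chapter~9]{DieHHR11}.

We need two facts about constant exponents $s\in[p^-,p^+]$. The first is due
to Uhlenbeck~\cite{Uhl77} for $s\ge2$; see~\cite{AceFus89} for $s<2$. A
unified proof is given in~\cite{DieSV09}, whose assumptions hold for the
integrands $t^s/s$ uniformly in $s\in[p^-,p^+]$.

\begin{theorem}[Interior Lipschitz bound]
  \label{thm:lip}
  Let $w\in W^{1,s}(B;\R^N)$ be a weak solution of
  $\divergence(\abs{Dw}^{s-2}Dw)=0$ in a ball $B$ with center~$x$. Then
  $Dw$ is continuous in $B$ and
  \begin{align*}
    \abs{Dw(x)}^s\le c\fint_B\abs{Dw}^s\,dy.
  \end{align*}
\end{theorem}

The second fact consists of the inequalities of Hardy and Sobolev on
$Q_0:=(-1,1)^n$. With $d(x):=\dist(x,\partial Q_0)$ they read
\begin{align}
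  \label{eq:hardy}
  \norm{v/d}_{L^s(Q_0)}+\norm{v}_{L^{s+s/n}(Q_0)}\le c\,\norm{Dv}_{L^s(Q_0)}
  \qquad\text{for }v\in W^{1,s}_0(Q_0).
\end{align}
The constant is again uniform in~$s$. Indeed, since
$d^{-s}\le\sum_i(1-\abs{x_i})^{-s}$, the first term is bounded by the
one-dimensional Hardy inequality, whose constant is $s'\le r$. For the
second term apply the embedding $W^{1,1}_0(Q_0)\subset L^{1+1/n}(Q_0)$ to
$\abs{v}^s$, and use H\"older's inequality and $\abs{v}\le\abs{v}/d$.

\section{A weighted comparison estimate}
\label{sec:comparison}
\noindent
From now on $\Omega$ is a cube and $u$ is a solution of~\eqref{eq:system}
on~$2\Omega$. We show that large values of $Du$ carry little energy on a
cube where $G$ is small and $p$ is almost constant.

\begin{proposition}
  \label{pro:comparison}
  There are $\kappa,c\ge1$, depending only on $n,N,p^-,p^+$, with the
  following property. Let $0<\gamma\le\frac1{2n}$ and $\lambda>0$, and let
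  $Q$ be a cube with $\overline Q\subset2\Omega$ such that
  \begin{align}
    \label{eq:assumptions}
    (1+\abs{\log\lambda})\osc_Qp\le\gamma^2,\qquad
    \fint_Q\big(\abs{Du}^\px+\gamma^{-r}\abs{G}^\px\big)\,dx\le\lambda.
  \end{align}
  Then
  \begin{align*}
    \int_{\frac12Q\cap\{\abs{Du}^\px>\kappa\lambda\}}\abs{Du}^\px\,dx
    \le c\,\gamma\,\lambda\,\abs{Q}.
  \end{align*}
\end{proposition}

\begin{proof}
  \emph{Step 1: Scaling.} Write $Q=x_0+\rho Q_0$, and put $s:=\inf_Qp$ and
  $\mu:=\lambda^{1/s}$. We replace $u$, $G$ and $p$ by
  \begin{align*}
    \frac{u(x_0+\rho x)}{\rho\mu},\qquad
    \frac{G(x_0+\rho x)}{\mu},\qquad p(x_0+\rho x)
  \end{align*}
  and keep their names. We suppress the variable~$x$. The system becomes
  $\divergence A(Du)=\divergence A(G)$ in a neighborhood of
  $\overline{Q_0}$, where
  \begin{align*}
    A(z):=a\,\abs{z}^{p-2}z,\qquad a:=\mu^{p-s}.
  \end{align*}
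  The original densities $\abs{Du}^p$ and $\abs{G}^p$ are now
  $\lambda a\abs{Du}^p$ and $\lambda a\abs{G}^p$.
  By~\eqref{eq:assumptions} we have $\abs{\log a}\le\gamma^2$, and therefore
  on~$Q_0$
  \begin{align}
    \label{eq:scaled}
    s\le p\le s+\gamma^2,\qquad \abs{a-1}\le\gamma\le\tfrac12,\qquad
    \fint_{Q_0}\big(\abs{Du}^p+\gamma^{-r}\abs{G}^p\big)\,dx\le2.
  \end{align}
  We have to show that
  \begin{align}
    \label{eq:goal}
    \int_{\frac12Q_0\cap\{a\abs{Du}^p>\kappa\}}a\,\abs{Du}^p\,dx\le c\,\gamma.
  \end{align}

  \emph{Step 2: The comparison map and the weight.} Since $s\le p$, we have
  $u\in W^{1,s}(Q_0)$ and $\fint_{Q_0}\abs{Du}^s\,dx\le3$. Let $w$ minimize
  $\int_{Q_0}\abs{Dw}^s\,dx$ in $u+W^{1,s}_0(Q_0)$, and put $v:=u-w$. Then
  $\divergence A_s(Dw)=0$, where $A_s(z):=\abs{z}^{s-2}z$. Minimality and
  Theorem~\ref{thm:lip}, used on the balls $B(x,d(x))$, give
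  \begin{align}
    \label{eq:w}
    \int_{Q_0}\big(\abs{Dw}^s+\abs{Dv}^s\big)\,dx\le c,\qquad
    \abs{Dw}\le c\,d^{-n}.
  \end{align}
  Define
  \begin{gather*}
    \eta:=d^{\,2(n+1)\gamma},\qquad W:=\max\{1,\abs{Dw},\abs{v}/d\},
    \\
    \Psi:=\abs{Du}^p+\gamma^{-r}\abs{G}^p+W^{p+\gamma}.
  \end{gather*}
  We claim that
  \begin{align}
    \label{eq:W}
    \eta\,W^{p+\gamma}\le W^s\,(d^{n+1}W)^{2\gamma}
    \le W^s+(dW)^{s+s/n}\le c\,W^s+\abs{v}^{s+s/n}.
  \end{align}
  The first inequality holds since $p+\gamma\le s+2\gamma$. The second
  follows from $t^{2\gamma}\le1+t^{s/n}$ with $t=d^{n+1}W$. The third is
  clear where $W=\abs{v}/d$. Elsewhere $d^{n+1}W\le c$ by~\eqref{eq:w}, so
  $(dW)^{s+s/n}=W^s(d^{n+1}W)^{s/n}\le c\,W^s$.

  We integrate~\eqref{eq:W} and use \eqref{eq:hardy} and~\eqref{eq:w}.
  Together with~\eqref{eq:scaled} and $\eta\le1$ this gives
  \begin{align}
    \label{eq:Psi}
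    \int_{Q_0}\eta\,\Psi\,dx\le c.
  \end{align}

  \emph{Step 3: Pointwise bounds.} All terms that will occur are controlled
  by~$\Psi$:
  \begin{align}
    \label{eq:b1}
    \abs{Dv}+\abs{v}/d&\le3\,\Psi^{1/p},
    \\
    \label{eq:b2}
    \abs{A(Du)}+\abs{A(G)}+\abs{A_s(Dw)}&\le c\,\Psi^{1/p'},
    \\
    \label{eq:b3}
    \abs{A(G)}+\abs{A(Dw)-A_s(Dw)}&\le c\,\gamma\,\Psi^{1/p'}.
  \end{align}
  The first two lines follow from $W\ge1$ and $s\le p$. For the third, note
  that $\abs{G}^{p-1}\le(\gamma^r\Psi)^{1/p'}\le\gamma\Psi^{1/p'}$. Next let
  $t:=\abs{Dw}>0$; if $Dw=0$, the remaining term vanishes.
  By~\eqref{eq:scaled} and the mean value theorem in the exponent,
  \begin{align*}
    \abs{A(Dw)-A_s(Dw)}=\abs{a\,t^{p-1}-t^{s-1}}
    \le\gamma\,t^{p-1}+\gamma^2\abs{\log t}\max\{t^{s-1},t^{p-1}\}.
  \end{align*}
  For $t\le1$ we have $t^{s-1}\abs{\log t}\le\frac1{s-1}\le r$. For $t\ge1$
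  we have $\gamma\log t\le p'\,t^{\gamma/p'}$. In both cases the right-hand
  side is at most $c\,\gamma\,W^{(p+\gamma)/p'}$, which
  proves~\eqref{eq:b3}.

  \emph{Step 4: Testing.} The weight is locally Lipschitz in $Q_0$ and
  \begin{align}
    \label{eq:Deta}
    \abs{D\eta}\le2(n+1)\,\gamma\,\eta/d.
  \end{align}
  By Hardy's inequality, multiplication by $\eta$ is bounded from
  $W^{1,s}_0(Q_0)$ to $W^{1,s}(Q_0)$. It preserves compact supports, so
  $\varphi:=\eta v\in W^{1,s}_0(Q_0)$. Moreover,
  $\abs{\varphi}^p+\abs{D\varphi}^p\le c\,\eta\Psi\in L^1(Q_0)$ by
  \eqref{eq:b1} and~\eqref{eq:Psi}. Thus $\varphi$ is a test function for
  the system of $w$ and, extended by zero, also for the system of~$u$. With
  $S:=A(Du)-A(G)-A_s(Dw)$ we obtain $\int_{Q_0}S\cdot D(\eta v)\,dx=0$. We
  rearrange this identity and use \eqref{eq:Psi}--\eqref{eq:Deta}:
  \begin{align}
    \label{eq:comparison}
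    \begin{aligned}
      &\int_{Q_0}\eta\,\big(A(Du)-A(Dw)\big)\cdot Dv\,dx
      \\
      &\quad=\int_{Q_0}\eta\,\big(A(G)+A_s(Dw)-A(Dw)\big)\cdot Dv\,dx
      -\int_{Q_0}S\cdot(v\otimes D\eta)\,dx
      \\
      &\quad\le c\,\gamma\int_{Q_0}\eta\,\Psi\,dx\le c\,\gamma.
    \end{aligned}
  \end{align}
  By the Cauchy--Schwarz inequality,
  \begin{align}
    \label{eq:monotone}
    \big(A(Du)-A(Dw)\big)\cdot Dv
    \ge a\,\big(\abs{Du}^{p-1}-\abs{Dw}^{p-1}\big)
    \big(\abs{Du}-\abs{Dw}\big)\ge0.
  \end{align}
  On $\frac12Q_0$ we have $\eta\ge\frac14$ and, by~\eqref{eq:w},
  $\abs{Dw}\le L$ for some $L=L(n,N,p^-,p^+)\ge1$. Put
  $\kappa:=2(2L)^{p^+}$. At points of $\frac12Q_0$ with
  $a\abs{Du}^p>\kappa$ we have $\abs{Du}\ge2\abs{Dw}$, so the middle term
  of~\eqref{eq:monotone} is at least $\frac12(1-2^{1-p^-})\,a\abs{Du}^p$.
  Hence \eqref{eq:comparison} implies~\eqref{eq:goal}.
\end{proof}

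\section{Higher integrability}
\label{sec:higher}
\noindent
This section has three parts. We first verify the condition on the exponent
in~\eqref{eq:assumptions}. Then we sum the comparison estimate over a
covering of a level set. Finally, we integrate over the levels.

\subsection{Oscillation of the exponent}
\label{ssec:osc}

The continuity of $p$ enters only through the following lemma.

\begin{lemma}
  \label{lem:osc}
  There is $c_0=c_0(n)$ with the following property. Let $p$ be
  $(\delta,R)$-regular on a cube $Q$, let $M\ge1$ and put
  $K:=c_0R^{3n}M^4$. If
  \begin{align}
    \label{eq:range}
    K\fint_{2Q}h\,dx\le\lambda\le\frac{M}{\abs{Q}},
  \end{align}
  then $(1+\abs{\log\lambda})\osc_Qp\le6n\,(p^+)^2\,\delta$.
\end{lemma}

\begin{proof}
  Let $y$ be the point of $\overline Q$ closest to the origin. Put
  $\ell:=\ell(Q)$ and
  \begin{align*}
    T:=\max\{e+\abs{y},1/\ell\}.
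  \end{align*}
  By~\eqref{eq:range} we have $\int_{2Q}h\,dx\le2^n/c_0$. So for large $c_0$
  the cube $2Q$ does not contain $B(0,1)$. It does contain $B(y,\ell/2)$,
  whence $\ell/2\le\abs{y}+1\le T$. It follows that
  $e+\abs{x}\le4\sqrt n\,T$ on $2Q$, and \eqref{eq:range} gives
  \begin{align*}
    K\,(4\sqrt n\,T)^{-2n}\le\lambda\le M\,T^n.
  \end{align*}
  For $c_0\ge(4\sqrt n)^{2n}(4n)^{3n}$, comparing the two ends shows that
  $T\ge4nRM^{1/n}$. In particular $M\le T^n$, so
  $T^{-2n}\le\lambda\le T^{2n}$ and
  \begin{align*}
    1+\abs{\log\lambda}\le3n\log T.
  \end{align*}
  If $T=e+\abs{y}$, then every $x\in Q$ satisfies $\abs{x}\ge T-e\ge R$, and
  we use~\eqref{eq:decay}. If $T=1/\ell$, then $Q$ has diameter
  $\sqrt n/T\le\min\{1/R,T^{-1/2}\}$, and we use~\eqref{eq:loc}. In both
  cases $\osc_Q(1/p)\le2\delta/\log T$. The claim follows, since
  $\osc_Qp\le(p^+)^2\osc_Q(1/p)$.
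\end{proof}

Let $\gamma\in(0,\frac1{2n}]$; its value will be chosen at the very end. Put
\begin{align}
  \label{eq:delta}
  \delta:=\frac{\gamma^2}{6n\,(p^+)^2},
\end{align}
and assume until the end of Subsection~\ref{ssec:red} that $p$ is
$(\delta,R)$-regular on~$2\Omega$. We abbreviate
\begin{align}
  \label{eq:Fg}
  \begin{gathered}
    F:=\abs{Du}^\px,\qquad E:=\int_{2\Omega}F\,dx,\qquad
    M:=\frac{1+E}{\gamma},
    \\
    g:=\gamma^{-r}\abs{G}^\px+c_0R^{3n}M^4\,h.
  \end{gathered}
\end{align}

\begin{corollary}
  \label{cor:cube}
  If $Q$ is a cube with $4Q\subset2\Omega$ and
  $\lambda\ge2^n\fint_{4Q}(F+g)\,dx$, then
  \begin{align*}
    \int_{Q\cap\{F>\kappa\lambda\}}F\,dx\le c\,\gamma\,\lambda\,\abs{Q}.
  \end{align*}
\end{corollary}

\begin{proof}
  If $\lambda\abs{2Q}>M$, then the left-hand side is at most
  $E\le\gamma M\le\gamma\lambda\abs{2Q}$. Otherwise Lemma~\ref{lem:osc}
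  applies to $2Q$. Then $2Q$ satisfies~\eqref{eq:assumptions}, and the claim
  is Proposition~\ref{pro:comparison}.
\end{proof}

\subsection{Coverings and redistributional estimate}
\label{ssec:red}

To keep our cubes inside $2\Omega$ we use the weight
\begin{align*}
  \omega:=\big(\sigma/\ell(\Omega)\big)^n,\qquad\text{where }
  \sigma(x):=\dist(x,\Rn\setminus2\Omega)
\end{align*}
and the distance is taken in the maximum norm. Then $\omega\le1$, and
$\omega\ge2^{-n}$ on~$\Omega$. Let $\tF:=\omega F$ and $\tg:=\omega g$,
extended by zero to $\Rn$, and put
\begin{align*}
  t_0:=42^n\fint_{2\Omega}(F+g)\,dx,\qquad\Lambda:=8^n\kappa.
\end{align*}

\begin{proposition}
  \label{pro:level}
  There is $c_1=c_1(n,N,p^-,p^+)$ such that for all $t\ge t_0$
  \begin{align}
    \label{eq:level}
    \int_{\{\tF>\Lambda t\}}\tF\,dx\le c_1\gamma\,\bigg(
    \int_{\{\tF>t/4\}}\tF\,dx+\int_{\{\tg>t/4\}}\tg\,dx\bigg).
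  \end{align}
\end{proposition}

\begin{proof}
  Let $x$ be a Lebesgue point of $\tF+\tg$ with $\tF(x)>\Lambda t$. The mean
  of $\tF+\tg$ over a cube centered at $x$ is continuous in the side length,
  exceeds $t$ for small cubes, and tends to zero for large ones. So there is
  a largest such cube $Q_x$ with mean equal to $t$, and all larger ones have
  mean less than~$t$. With $\ell:=\ell(Q_x)$ we get
  \begin{align*}
    t\,\ell^n=\int_{Q_x}(\tF+\tg)\,dy
    \le\Big(\frac{\sigma(x)+\ell}{\ell(\Omega)}\Big)^n\int_{2\Omega}(F+g)\,dy
    =\Big(\frac{\sigma(x)+\ell}{21}\Big)^n\,t_0.
  \end{align*}
  Hence $\sigma(x)\ge20\,\ell$. Therefore $20Q_x\subset2\Omega$ and
  $2^{-n}\omega(x)\le\omega\le2^n\omega(x)$ on $20Q_x$. In particular,
  $\fint_{20Q_x}(F+g)\,dy\le2^nt/\omega(x)$. So Corollary~\ref{cor:cube}
  applies to $5Q_x$ with $\lambda:=4^nt/\omega(x)$. On this cube
  $\tF>\Lambda t$ implies $F>\kappa\lambda$, and we obtain
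  \begin{align*}
    \int_{5Q_x\cap\{\tF>\Lambda t\}}\tF\,dy\le c\,\gamma\,t\,\abs{Q_x}.
  \end{align*}
  In the identity $t\abs{Q_x}=\int_{Q_x}(\tF+\tg)\,dy$, the values of $\tF$
  and of $\tg$ not exceeding $t/4$ contribute at most $\frac t2\abs{Q_x}$.
  Thus
  \begin{align*}
    t\,\abs{Q_x}\le2\int_{Q_x\cap\{\tF>t/4\}}\tF\,dy
    +2\int_{Q_x\cap\{\tg>t/4\}}\tg\,dy.
  \end{align*}
  Vitali's covering lemma provides countably many disjoint cubes $Q_x$ such
  that the cubes $5Q_x$ cover almost all of $\{\tF>\Lambda t\}$. Summing the
  last two estimates over them gives~\eqref{eq:level}.
\end{proof}

\subsection{Main results}
\label{ssec:main}

We can now state the local estimate. Recall that
$h(x)=(e+\abs{x})^{-2n}$.

\begin{theorem}
  \label{thm:main}
  Let $1\le q<\infty$. There are $\delta>0$ and $c$, depending only on
  $n,N,p^-,p^+$ and $q$, with the following property. Let $\Omega\subset\Rn$
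  be a cube, and let $p$ be $(\delta,R)$-regular on $2\Omega$ for some
  $R\ge1$. Let $u$ be a solution of~\eqref{eq:system} on $2\Omega$ with
  $\abs{G}^\px\in L^q(2\Omega)$, and put
  $E:=\int_{2\Omega}\abs{Du}^\px\,dx$. Then
  \begin{multline*}
    \bigg(\fint_\Omega\abs{Du}^{\px q}\,dx\bigg)^{\frac1q}
    \le c\fint_{2\Omega}\abs{Du}^\px\,dx
    \\
    +c\,\bigg(\fint_{2\Omega}
    \big(\abs{G}^\px+R^{3n}(1+E)^4\,h\big)^q\,dx\bigg)^{\frac1q}.
  \end{multline*}
\end{theorem}

The next two corollaries contain Theorems~4.9 and~4.10 and
Corollaries~4.11 and~4.12 of~\cite{DieSch14}, in the numbering of the arXiv
version. In both, $q$ and $\delta$ are as in Theorem~\ref{thm:main}.

\begin{corollary}
  \label{cor:local}
  Let $\Omega$ be a cube and let $u$ be a solution of~\eqref{eq:system} on
  $2\Omega$ with $\abs{G}^\px\in L^q(2\Omega)$. Suppose that
  $c_{\log}(p|_{2\Omega})\le\delta$ or that
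  $p\in\mathcal P^{\log}_{\rm van}(2\Omega)$. Then
  \begin{align*}
    \bigg(\fint_\Omega\abs{Du}^{\px q}\,dx\bigg)^{\frac1q}
    \le C\fint_{2\Omega}\abs{Du}^\px\,dx
    +C\,\bigg(\fint_{2\Omega}\big(\abs{G}^\px+h\big)^q\,dx\bigg)^{\frac1q}.
  \end{align*}
  The constant $C$ depends only on $n,N,p^-,p^+,q$ and
  $\norm{\abs{Du}^\px}_{L^1(2\Omega)}$, and in the second case also on the
  vanishing $\log$-H\"older continuity of~$p$.
\end{corollary}

\begin{corollary}
  \label{cor:global}
  Let $u$ be a solution of~\eqref{eq:system} on every cube of $\Rn$, with
  $\abs{Du}^\px\in L^1(\Rn)$ and $\abs{G}^\px\in L^q(\Rn)$. Suppose that
  $c_{\log}(p)\le\delta$ or that $p\in\mathcal P^{\log}_{\rm van}(\Rn)$. Then
  \begin{align*}
    \norm{\abs{Du}^\px}_{L^q(\Rn)}\le C\,\norm{\abs{G}^\px+h}_{L^q(\Rn)},
  \end{align*}
  where $C$ is as in Corollary~\ref{cor:local}, with $\Rn$ in place
  of~$2\Omega$.
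\end{corollary}

Under either hypothesis $p$ is $(\delta,R)$-regular, with $R=1$ in the first
case. So Corollary~\ref{cor:local} holds with $C=c\,R^{3n}(1+E)^4$. For
Corollary~\ref{cor:global} let $E:=\int_\Rn\abs{Du}^\px\,dx$, multiply the
local estimate on $\Omega=(-k,k)^n$ by $\abs{\Omega}^{1/q}$, and let
$k\to\infty$. If $q>1$, the first term on the right is at most
$C\,\abs{\Omega}^{1/q-1}E$ and tends to zero. If $q=1$, the claim is trivial,
because $C$ may depend on $E$ and $\norm{h}_{L^1(\Rn)}>0$. It remains to
prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  For $q=1$ the estimate holds with $c=2^n$, so let $q>1$. The constants
  $c_1$ and $\Lambda$ do not depend on~$\gamma$. We may therefore fix
  $\gamma\in(0,\frac1{2n}]$ with
  \begin{align}
    \label{eq:gamma}
    c_1\gamma\,(4\Lambda)^{q-1}\le\tfrac12
  \end{align}
  and define $\delta$ by~\eqref{eq:delta}. From here on, constants may also
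  depend on~$q$. For $k>0$ put
  \begin{align*}
    I(k):=\int_\Rn\tF\,\min\{\tF,k\}^{q-1}\,dx
    =\int_0^k(q-1)\,t^{q-2}\int_{\{\tF>t\}}\tF\,dx\,dt.
  \end{align*}
  This is finite and non-decreasing in~$k$. We multiply~\eqref{eq:level} by
  $(q-1)\,t^{q-2}$ and integrate over $0<t<k$, where for $t<t_0$ we bound the
  left-hand side by $\int_\Rn\tF\,dx\le t_0\abs{2\Omega}$ instead. The
  result is
  \begin{align*}
    \Lambda^{1-q}\,I(\Lambda k)\le t_0^q\,\abs{2\Omega}
    +c_1\gamma\,4^{q-1}\bigg(I(k/4)+\int_{2\Omega}g^q\,dx\bigg).
  \end{align*}
  By~\eqref{eq:gamma} the term with $I(k/4)\le I(\Lambda k)$ can be absorbed.
  Letting $k\to\infty$, we find
  \begin{align*}
    2^{-nq}\int_\Omega F^q\,dx\le\int_\Rn\tF^q\,dx
    \le2\Lambda^{q-1}\,t_0^q\,\abs{2\Omega}+\int_{2\Omega}g^q\,dx.
  \end{align*}
  By the definition of $t_0$ and H\"older's inequality,
  \begin{align*}
    \bigg(\fint_\Omega F^q\,dx\bigg)^{\frac1q}
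    \le c\fint_{2\Omega}F\,dx+c\,\bigg(\fint_{2\Omega}g^q\,dx\bigg)^{\frac1q}.
  \end{align*}
  Since $g\le c\,\big(\abs{G}^\px+R^{3n}(1+E)^4h\big)$ by~\eqref{eq:Fg}, this
  is the asserted estimate.
\end{proof}

\end{document}
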